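\documentclass[10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.4cm,right=2.4cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\XGr}{\mathfrak{X}_{\rm Gr}}
\newcommand{\Lp}{\mathcal{L}_p^{\rm BDP}}
\newcommand{\bk}{\boldsymbol{\kappa}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\bSel}{\overline{\mathrm{Sel}}}
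\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Frob}{\mathrm{Frob}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Log}{Log}

\begin{document}
\title{Kolyvagin's conjecture and Iwasawa theory at the trivial character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burungale, Castella, Grossi and Skinner deduced Kolyvagin's conjecture on the non-vanishing of derived Heegner classes from the rational anticyclotomic Main Conjecture, for odd primes of good ordinary reduction that split in the imaginary quadratic field. We give a short proof of their theorem under the same hypotheses, Eisenstein primes included. The descent is carried out over $\Q_p[X]/(X^j)$, where it becomes a dimension count based on the reciprocity law of class field theory. No error terms, Tamagawa numbers or structure theorems for Selmer groups appear, and Poitou--Tate duality is not used.
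\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Fix an elliptic curve $E/\Q$ with conductor $N$, and an odd prime $p$ at which $E$ is good and ordinary. Kolyvagin \cite{Kol} conjectured that the cohomology classes he had derived from the Heegner points of $E$ are not all zero. The main result of Burungale--Castella--Grossi--Skinner \cite[Thm.~A]{BCGS} deduces this from an anticyclotomic Main Conjecture, even when $E[p]$ is reducible. The purpose of this paper is to give a simpler proof of that result.

\subsection{Main results}

\subsubsection*{Kolyvagin's conjecture}

Throughout, $K$ is an imaginary quadratic field, of discriminant $-D_K$, subject to four conditions:
\begin{gather}
\textrm{all prime factors of $N$ split in $K$;}\tag{Heeg}\label{Heeg}\\
\textrm{$D_K$ is odd and different from $3$;}\tag{disc}\label{disc}\\
E(K)[p]=0;\tag{tor}\label{tor}\\
\textrm{$p$ splits in $K$, say $p=v\bar v$.}\tag{spl}\label{spl}
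\end{gather}
Choose a modular parametrisation $\pi:X_0(N)\to E$ and an ideal $\mathfrak N\subset\mathcal O_K$ with $\mathcal O_K/\mathfrak N\simeq\Z/N\Z$. For $m$ prime to $N$ these determine a Heegner point $P[m]\in E(K[m])$ over the ring class field of conductor $m$.

For a prime $\ell\nmid Np$ inert in $K$, let $p^{M(\ell)}$ be the largest power of $p$ dividing both $\ell+1$ and $a_\ell=a_\ell(E)$. It is a \emph{Kolyvagin prime} if $M(\ell)>0$. Write $\mathcal N$ for the set of squarefree products $n$ of Kolyvagin primes, and set $M(n)=\min_{\ell\mid n}M(\ell)$, so that $M(1)=\infty$. With $T=T_pE$ and the convention $p^\infty T=0$, Kolyvagin's construction (recalled in \S\ref{ss:derived}) produces classes
\[
\kappa_n^{\rm Heeg}\in\rH^1(K,T/p^{M(n)}T),\qquad n\in\mathcal N.
\]

\begin{thmintro}[Kolyvagin's conjecture; {\cite[Thm.~A]{BCGS}}]\label{thmA}
Suppose that \eqref{Heeg}, \eqref{disc}, \eqref{tor} and \eqref{spl} hold. If the rational anticyclotomic Main Conjecture~\ref{conj} is true for $(E,p,K)$, then $\kappa_n^{\rm Heeg}\neq0$ for some $n\in\mathcal N$. The conclusion is therefore unconditional when either
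\begin{itemize}
\item[$\circ$] $E[p]$ contains a $G_\Q$-stable line $\mathbb F_p(\phi)$, and the restriction of $\phi$ to a decomposition group at $p$ is neither trivial nor the mod $p$ cyclotomic character; or
\item[$\circ$] $p>3$ and $E[p]$ is irreducible under $G_\Q$.
\end{itemize}
\end{thmintro}

\subsubsection*{A bound at the trivial character}

Let $\Lambda=\Z_p[[X]]$ be the anticyclotomic Iwasawa algebra, with $X$ generating the augmentation ideal. The Main Conjecture compares the $p$-adic $L$-function $\Lp$ of Bertolini--Darmon--Prasanna with the dual $\XGr$ of a Greenberg Selmer group (see \S\ref{ss:IMC}). Theorem~\ref{thmA} follows at once from the next statement, which involves no conjecture.

\begin{thmintro}\label{thmB}
Suppose that \eqref{Heeg}, \eqref{disc}, \eqref{tor} and \eqref{spl} hold. Then $\XGr$ is $\Lambda$-torsion, and a generator $\mathcal F$ of its characteristic ideal satisfies $\ord_X\mathcal F\leq2\ord_X\Lp$. If $\kappa_n^{\rm Heeg}=0$ for all $n\in\mathcal N$, then
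\[
\ord_X\mathcal F\leq2\ord_X\Lp-2.
\]
\end{thmintro}

\subsection{Strategy}

We work modulo a power of $X$ and invert $p$. The coefficient ring is then $A=\Q_p[X]/(X^j)$, and the residual representation is $V=T\otimes\Q_p$, which is irreducible whatever $E[p]$ may be. Derived classes are killed by a power of $p$, so before inverting $p$ we let the Kolyvagin primes vary and pass to a limit. This gives $\Lambda$-adic classes $\bk_\fn$ and Selmer groups $\Sel(\fn)$ over $A$. Let $d(\fn)$ be the exponent of the largest power of $X$ dividing $\bk_\fn$. The argument has three steps.
\begin{enumerate}
\item[(A)] Adjoining a suitable prime to $\fn$ does not increase $d(\fn)$ and does not decrease $\dim\Sel(\fn)-2d(\fn)$ (Lemma~\ref{lem:step}).
\item[(B)] Once $d(\fn)$ can no longer be lowered, the signs of complex conjugation force $\dim\Sel(\fn)\leq j$ (Theorem~\ref{thm:bound}).
\item[(C)] The count made in (A), repeated at $p$, passes from $\Sel(1)$ and $d(1)$ to $\XGr$ and $\ord_X\Lp$ (Proposition~\ref{prop:p}).
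\end{enumerate}
If all $\kappa_n^{\rm Heeg}$ vanish, then $d(\fn)\geq1$ for every $\fn$, and the resulting bound improves by $2$.

The inputs are the norm and congruence relations for Heegner points, the irreducibility of $V$, the presence of homotheties in the image of Galois, Chebotarev's theorem, basic Galois cohomology, and the explicit reciprocity law of Castella--Hsieh. The last of these serves only to express $\Lp$ in terms of Heegner points.

\subsection{Relation to previous works}

\subsubsection*{Comparison with \cite{BCGS}}
The original proof specialises at characters close to the trivial one and compares orders of finite groups. It rests on the Kolyvagin system bound with error terms of \cite[Thm.~6.1.1]{CGS}, which builds on \cite[\S3]{CGLS}; the delicate point there is that the error stays bounded as the character tends to $1$. It also needs a twisted form of the exact control theorem of \cite{JSW}, a comparison of Tamagawa numbers, and changes of lattice within the isogeny class. None of this is used here, and the bound we need is proved in full in \S\ref{ss:bound}.

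For the two special cases of Theorem~\ref{thmA} we quote the same cases of the Main Conjecture as \cite{BCGS} does, and we do not simplify the proofs of those. The refined conjecture and the analogue for Kato's Euler system \cite[Thms.~B and~C]{BCGS} are not treated.

\subsubsection*{Comparison with \cite{Zha,Swe,Kim,CS}}
W.~Zhang \cite{Zha} and Sweeting \cite{Swe} prove cases of Kolyvagin's conjecture by level raising, for irreducible $E[p]$. The principle that a Main Conjecture prevents a $\Lambda$-adic Kolyvagin system from vanishing at a height one prime goes back to Mazur--Rubin \cite[\S5.3]{MR}. For Heegner points it was developed by Zanarella \cite{Zan} and by C.-H.~Kim \cite{Kim,Kim2}. In particular, Kim showed that only the augmentation ideal matters when $p\geq5$ and the mod $p$ representation is surjective. Castella--Sano \cite{CS}, also assuming surjectivity, replace the control theorem by determinants of Selmer complexes. These Iwasawa-theoretic arguments rely on structure theorems or exact formulas for Selmer groups over $p$-adic integer rings.

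\subsubsection*{Sources of the method}
Limits of Kolyvagin primes along an ultrafilter, and the resulting patched cohomology, are due to Sweeting \cite{Swe}. They were developed further by Loeffler--Zerbes \cite{LZ}, Angurel \cite{Ang} and Marannino--Zerman \cite{MZ}; the last of these proves a patched form of Howard's bound over $p$-adic integer rings. The classes of \S\ref{ss:derived} are a variant of Howard's \cite[\S2.3]{How}, and their local properties are checked by Kolyvagin's computation as presented in \cite{Gro,McC}. The sign argument in (B) is also Kolyvagin's. Steps (A) and (C) are one-sided versions of comparisons made by global duality in \cite[\S1.5]{How} and \cite[Prop.~3.2.1]{JSW}. What this paper adds is the choice of the ring $A$ for the descent, and the observation that the one-sided inequalities are enough.

\section{Heegner points and anticyclotomic Iwasawa theory}

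Let $K_\infty=\bigcup_kK_k$ be the anticyclotomic $\Z_p$-extension of $K$. Put $\Gamma=\Gal(K_\infty/K)$, $\Gamma_k=\Gal(K_k/K)$ and $\Lambda=\Z_p[[\Gamma]]$, and let $X=\gamma-1$ for a topological generator $\gamma$ of $\Gamma$. Inversion on $\Gamma$ gives an involution $\iota$ of $\Lambda$, with $\iota(X)=-X/(1+X)$. We view $\Z_p$ as $\Lambda/X$. For a $\Lambda$-module $B$ set
\[
T_B=T\otimes_{\Z_p}B,
\]
where $G_K$ acts on $B$ through the tautological character $\Psi:G_K\to\Lambda^\times$. We fix an odd integer $j\geq1$ and write
\[
A=(\Lambda/X^j)[1/p]=\Q_p[X]/(X^j).
\]
All dimensions are taken over $\Q_p$. Fix a complex conjugation $\tau$. Letting it act by $\tau\otimes\iota$ makes $T_\Lambda$ and $T_A$ into $G_\Q$-modules. We write $\theta$ for the $\Lambda$-linear automorphism $\tau\otimes1$.

For $w\mid p$, reduction gives an exact sequence $0\to T^+\to T\to T^-\to0$ of $G_{K_w}$-modules, and hence modules $T_B^\pm$. The quotient $T^-$ is unramified, and a Frobenius element $g_w\in G_{K_w}$ acts on it by the unit root $\alpha$ of $x^2-a_px+p$. Since $\alpha\neq1$, the element
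\[
\eta_w=\alpha\Psi(g_w)-1\in\Lambda
\]
becomes a unit in $A$. For the same reason $\rH^0(K_w,T_B^-)=0$ for $B=\Z_p,\Lambda,A$. So for these $B$ we have $\rH^1(K_w,T_B^+)\subset\rH^1(K_w,T_B)$, and $\rH^1(K_w,T_\Lambda^-)$ has no $X$-torsion.

\subsection{The Heegner point Kolyvagin system}

\subsubsection{Heegner points}

We use the following standard facts; see \cite[\S3]{Gro}, \cite[\S3]{PR} and \cite[\S4]{Nek}. The extension $K[m]/K$ is abelian and unramified outside $m$, and every element of $\Gal(K[m]/\Q)$ that is non-trivial on $K$ has order $2$. If $\ell\nmid mN$ is inert, then $K[m\ell]/K[m]$ is cyclic of degree $\ell+1$ and totally ramified above $\ell$, and
\begin{equation}\label{eq:ell}
\Tr_{K[m\ell]/K[m]}P[m\ell]=a_\ell P[m],\qquad P[m\ell]\equiv\Fr\,P[m]\ \textrm{ modulo every prime above $\ell$},
\end{equation}
where $\Fr$ is the $\ell$-power Frobenius. For $n$ prime to $Np$ and $r\geq1$,
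\begin{align*}
\Tr_{K[np^{r+1}]/K[np^r]}P[np^{r+1}]&=a_pP[np^r]-P[np^{r-1}],\\
\Tr_{K[np]/K[n]}P[np]&=(a_p-\Frob_v-\Frob_{\bar v})P[n].
\end{align*}
It follows that the points $P_\alpha[np^r]=\alpha^{-r}(P[np^r]-\alpha^{-1}P[np^{r-1}])\in E(K[np^r])\otimes\Z_p$ are trace-compatible for $r\geq1$. As $\Frob_v\Frob_{\bar v}=1$ on $K[n]$, it also follows that
\begin{equation}\label{eq:stab}
\Tr_{K[np^r]/K[n]}P_\alpha[np^r]=(1-\alpha^{-1}\Frob_v)(1-\alpha^{-1}\Frob_{\bar v})P[n].
\end{equation}
The Kummer images of $\Tr_{K[p^r]/K_k}P_\alpha[p^r]$, with $r$ large in terms of $k$, define the $\Lambda$-adic Heegner class
\[
\mathbf z\in\varprojlim_k\rH^1(K_k,T)=\rH^1(K,T_\Lambda).
\]

\subsubsection{Derived classes}\label{ss:derived}

For $n\in\mathcal N$ the field $K[n]$ is unramified over $\Q$ at the primes dividing $Np$, and $\Q(E[p])$ is unramified at all other primes. These two fields are thus linearly disjoint over $\Q$, and \eqref{tor} gives $E(K[n])[p]=0$. Since $K_kK[n]/K[n]$ is a $p$-extension,
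\begin{equation}\label{eq:notors}
E(K_kK[n])[p]=0\quad\textrm{for all $k$.}
\end{equation}

For each Kolyvagin prime $\ell$ fix a generator $\sigma_\ell$ of $G_\ell=\Gal(K[\ell]/K[1])$. We identify $\prod_{\ell\mid n}G_\ell$ with $\Gal(K_kK[n]/K_kK[1])$, for any $k\geq0$. Put $D_\ell=\sum_{i=1}^\ell i\sigma_\ell^i$ and $D_n=\prod_{\ell\mid n}D_\ell$, so that
\begin{equation}\label{eq:D}
(\sigma_\ell-1)D_\ell=\ell+1-\Tr_{G_\ell}.
\end{equation}
Let $\rho$ run over representatives in $G_K$ for $\Gal(K[1]/K)$. By \eqref{eq:ell} and \eqref{eq:D}, the point $\sum_\rho\rho D_nP[n]$ is $G_K$-invariant modulo $p^{M(n)}E(K[n])$. By \eqref{eq:notors} its Kummer image descends uniquely to $K$, and the result is $\kappa_n^{\rm Heeg}$.

Given a place of $\overline\Q$ above a Kolyvagin prime $\ell$, let $\phi_\ell\in G_\Q$ be a Frobenius element there, and lift $\sigma_\ell$ to the inertia group. Note that $\phi_\ell^2$ fixes every ring class field, hence $K_\infty$. Put $\Lambda_k=(\Z/p^k\Z)[\Gamma_k]$. If $M(\ell)\geq k$, the decomposition group in $G_K$ at this place acts trivially on $T_{\Lambda_k}$. Cohomology classes then restrict to homomorphisms on it, and can be evaluated at $\phi_\ell^2$ and $\sigma_\ell$.

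\begin{prop}\label{prop:derived}
For $k\geq1$ and $n\in\mathcal N$ with $M(n)\geq k$ there are classes $\kappa_{n,k}\in\rH^1(K,T_{\Lambda_k})$, unramified outside $Npn$, with the following properties.
\begin{itemize}
\item[(a)] The class $\kappa_{1,k}$ is the image of $\mathbf z$. The image of $\kappa_{n,k}$ in $\rH^1(K,T/p^kT)$ is that of $(1-\alpha^{-1})^2\kappa_n^{\rm Heeg}$.
\item[(b)] For $w\mid p$, the image of $\kappa_{n,k}$ in $\rH^1(K_w,T^-_{\Lambda_k})$ is killed by $\eta_w$.
\item[(c)] If $\ell\nmid n$ and $M(\ell)\geq k$, then $\kappa_{n\ell,k}(\phi_\ell^2)=0$ and $\kappa_{n\ell,k}(\sigma_\ell)=(\phi_\ell\otimes1)\,\kappa_{n,k}(\phi_\ell^2)$.
\end{itemize}
\end{prop}

\begin{proof}
Fix $k$, and $r\geq1$ with $K_k\subset K[p^r]$, and put $F_n=K_kK[n]$. Let $y[n]\in E(F_n)$ be the trace from $K[np^r]$ of $P_\alpha[np^r]$, where $\alpha^{-1}$ is replaced by a fixed integer congruent to it modulo $p^k$. Restriction identifies $\Gal(K[n\ell p^r]/F_{n\ell})$ with $\Gal(K[np^r]/F_n)$, so the points $y[n]$ inherit both relations in \eqref{eq:ell}.

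Let $G_K$ act diagonally on $\mathcal E=E(\overline\Q)\otimes\Z[\Gamma_k]$. Then $\mathcal E[p^k]=T_{\Lambda_k}$, and $\mathcal E_n=E(F_n)\otimes\Z[\Gamma_k]$ has no $p$-torsion by \eqref{eq:notors}. Fix representatives $S\subset G_K$ for $\Gal(F_1/K)$ and put
\[
Q_n=\sum_{\rho\in S}\rho D_n(y[n]\otimes1)\in\mathcal E_n.
\]
By \eqref{eq:ell} and \eqref{eq:D}, the class of $Q_n$ modulo $p^k\mathcal E_n$ is $G_K$-invariant and independent of $S$. Choose $Q_n'\in\mathcal E$ with $p^kQ_n'=Q_n$, and define $\kappa_{n,k}$ by the cocycle
\begin{equation}\label{eq:cocycle}
g\longmapsto(g-1)Q_n'-\frac{(g-1)Q_n}{p^k},
\end{equation}
the division being performed in $\mathcal E_n$. At a place of good reduction, the value at $g$ reduces to zero whenever $g$ lies in inertia and fixes $F_n$. Reduction is injective on $p^k$-torsion away from $Np$, so the class is unramified outside $Npn$.

(a) The first claim is the description of Shapiro's isomorphism as $x\mapsto\mathrm{cor}_{K_k/K}(x\otimes1)$. For the second, apply the augmentation $\Z[\Gamma_k]\to\Z$ to $Q_n$ and sum first over $\Gal(F_n/K[n])\simeq\Gal(F_1/K[1])$. By \eqref{eq:stab} and invariance modulo $p^k$, the result is congruent modulo $p^kE(F_n)$ to $(1-\alpha^{-1})^2$ times the point defining $\kappa_n^{\rm Heeg}$. So the two classes agree over $F_n$, and hence over $K$ by \eqref{eq:notors}.

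(b) Let $c:G_{K_w}\to T_{\Lambda_k}^-$ be the reduction of \eqref{eq:cocycle}. Commutators in $G_{K_w}$ lie in inertia and fix $F_n$, so $c$ vanishes on them. Thus $c(g_wg)=c(gg_w)$, which says that $\eta_wc(g)=(g-1)c(g_w)$.

(c) Put $Y=\sum_{\rho\in S}\rho D_n(y[n\ell]\otimes1)$, and denote reduction at the chosen place by a tilde. Then
\[
Q_{n\ell}=D_\ell Y,\qquad(\sigma_\ell-1)Q_{n\ell}=(\ell+1)Y-a_\ell Q_n,\qquad\widetilde Y=\Fr\,\widetilde Q_n.
\]
On the reduced curve $\Fr^2-1=p^k\delta$, where $\delta=\frac{a_\ell}{p^k}\Fr-\frac{\ell+1}{p^k}$. Since $\phi_\ell^2$ fixes $F_{n\ell}$, we have $p^k\delta\widetilde Y=0$ and $\Fr^2\widetilde Q_n=\widetilde Q_n$. By \eqref{eq:cocycle}, the values $\kappa_{n,k}(\phi_\ell^2)$, $\kappa_{n\ell,k}(\phi_\ell^2)$ and $\kappa_{n\ell,k}(\sigma_\ell)$ therefore reduce respectively to
\[
\delta\widetilde Q_n,\qquad\delta\widetilde Q_{n\ell}=\tfrac{\ell(\ell+1)}2\,\delta\widetilde Y=0,\qquad\tfrac{a_\ell}{p^k}\widetilde Q_n-\tfrac{\ell+1}{p^k}\widetilde Y=\Fr\,\delta\widetilde Q_n.
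\]
Injectivity of reduction on $p^k$-torsion gives (c).
\end{proof}

\subsubsection{Patched cohomology}

The definitions below are a special case of those in \cite[\S2]{Swe}. Fix a non-principal ultrafilter $\mathcal U$ on the positive integers; ``almost all $k$'' means all $k$ in some member of $\mathcal U$. The ultraproduct $\prod_{\mathcal U}M_k$ of a sequence of modules is $\prod_kM_k$ modulo the sequences that vanish for almost all $k$. It is an exact functor, and it equals $M$ when every $M_k$ is the same finite module $M$. Put $L_k=K_k(E[p^k])$.

\begin{defi}
An \emph{ultraprime} $\fq$ is a sequence of primes $\ell_k\nmid NpD_K$, each with a chosen place of $\overline\Q$ and a Frobenius element $\phi_{\ell_k}$ there, such that $\phi_{\ell_k}=\tau$ on $L_k$. A \emph{level} $\fn$ is a finite set of ultraprimes whose $k$-th terms are distinct for each $k$; the product of these terms is denoted $n_k$. The empty level is written $1$. We say that $\fq$ is \emph{prime to} $\fn$ if $\ell_k\nmid n_k$ for all $k$, and then $\fn\fq$ denotes $\fn\cup\{\fq\}$.
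\end{defi}

As $\tau$ has trace $0$ and determinant $-1$ on $T$, we have $n_k\in\mathcal N$ and $M(n_k)\geq k$. Let $G_{K,m}$ be the Galois group of the maximal extension of $K$ unramified outside $m$. For a finitely generated $\Lambda$-module $B$ define
\[
\sH_\fn(B)=\varprojlim_{B'}\ \prod\nolimits_{\mathcal U}\rH^1(G_{K,Npn_k},T_{B'}),
\]
where $B'$ runs over the finite quotients of $B$. Set $\sH_\fn(A)=\sH_\fn(\Lambda/X^j)[1/p]$ and $\sH_\fn(\Q_p)=\sH_\fn(\Z_p)[1/p]$. Inflation gives $\sH_\fn(B)\subset\sH_{\fn\fq}(B)$. Since the groups $\rH^1(G_{K,Np},T_{B'})$ are finite, $\sH_1(B)=\rH^1(G_{K,Np},T_B)$.

The groups $\rH^1(K_w,T_{B'})$ and $T_{B'}$ are finite as well. Hence restriction at a prime $w$, and evaluation at $\phi_{\ell_k}^2$ and at $\sigma_{\ell_k}$ for an ultraprime $\fq=(\ell_k)$, define $\Lambda$-linear maps
\[
\loc_w:\sH_\fn(B)\to\rH^1(K_w,T_B),\qquad f_\fq:\sH_\fn(B)\to T_B,\qquad s_\fq:\sH_\fn(B)\to T_B.
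\]
If $\fq$ is prime to $\fn$, then $s_\fq=0$ on $\sH_\fn(B)$. The common kernel of the $s_\fq$ with $\fq\in\fn$ is $\sH_1(B)$, so $\sH_\fn(A)$ has finite dimension.

For $B=\Z_p,\Q_p,A$, complex conjugation acts on $\sH_\fn(B)$. On the $k$-th term its action can be computed with $\phi_{\ell_k}$, which commutes with $\phi_{\ell_k}^2$ and acts on tame inertia by $\ell_k\equiv-1\pmod{p^k}$. Therefore
\begin{equation}\label{eq:signs}
f_\fq\circ\tau=\tau\circ f_\fq,\qquad s_\fq\circ\tau=-\tau\circ s_\fq.
\end{equation}

\begin{lemma}\label{lem:exact}
The group $\sH_\fn(\Z_p)$ is torsion-free, and the kernel of $\sH_\fn(\Lambda)\to\sH_\fn(\Z_p)$ is $X\sH_\fn(\Lambda)$. The map $X^{j-1}:\Q_p\to A$ induces a $\tau$-equivariant isomorphism $\sH_\fn(\Q_p)\simeq\sH_\fn(A)[X]$.
\end{lemma}

\begin{proof}
For finite $B$, the module $T_B$ is a successive extension of copies of $E[p]$, so it has no $G_K$-invariants by \eqref{tor}. Hence $\sH_\fn$ is left exact on finite modules. An exact sequence $0\to B_1\to B_2\to B_3\to0$ of finitely generated modules is the inverse limit of the sequences
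\[
0\to B_1/(B_1\cap U)\to B_2/U\to B_2/(B_1+U)\to0,
\]
with $U\subset B_2$ an open submodule, and the outer terms are cofinal among the finite quotients of $B_1$ and $B_3$. So $\sH_\fn$ is left exact in general. Apply it to
\[
0\to\Z_p\xrightarrow{p}\Z_p,\qquad0\to\Lambda\xrightarrow{X}\Lambda\to\Z_p,\qquad0\to\Z_p\xrightarrow{X^{j-1}}\Lambda/X^j\xrightarrow{X}\Lambda/X^j.
\]
Equivariance holds because $\iota(X)^{j-1}=X^{j-1}$ in $A$, as $j$ is odd.
\end{proof}

\subsubsection{The $\Lambda$-adic classes and their Selmer groups}

Every finite quotient of $\Lambda$ is a quotient of $\Lambda_k$ for large $k$. So for each level $\fn$ the sequence $(\kappa_{n_k,k})_k$ defines a class
\[
\bk_\fn\in\sH_\fn(\Lambda).
\]
By Proposition~\ref{prop:derived}, we have $\bk_1=\mathbf z$, the image of $\bk_\fn$ in $\rH^1(K_w,T_\Lambda^-)$ is killed by $\eta_w$ for $w\mid p$, and
\begin{equation}\label{eq:KS}
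f_\fq(\bk_{\fn\fq})=0,\qquad s_\fq(\bk_{\fn\fq})=\theta f_\fq(\bk_\fn)\qquad\textrm{for $\fq$ prime to $\fn$.}
\end{equation}

Suppose that $\bk_\fn\neq0$. Each finite quotient of $\Lambda$ is killed by a power of $X$, so we can write
\[
\bk_\fn=X^{d(\fn)}c_\fn,\qquad c_\fn\in\sH_\fn(\Lambda)\smallsetminus X\sH_\fn(\Lambda).
\]
By Lemma~\ref{lem:exact}, the image $\bar c_\fn$ of $c_\fn$ in $\sH_\fn(\Q_p)$ is non-zero.

\begin{defi}
The Selmer group of level $\fn$ is the $A$-module
\[
\Sel(\fn)=\bigl\{b\in\sH_\fn(A)\;:\;\loc_w(b)\in\rH^1(K_w,T_A^+)\textrm{ for $w\mid p$, and }f_\fq(b)=0\textrm{ for $\fq\in\fn$}\bigr\}.
\]
Let $\bSel(\fn)\subset\sH_\fn(\Q_p)$ be the subspace corresponding to $\Sel(\fn)[X]$ under Lemma~\ref{lem:exact}.
\end{defi}

Both spaces are stable under $\tau$, by \eqref{eq:signs} and because $\tau$ exchanges the conditions at $v$ and $\bar v$. Neither $T_\Lambda$ nor $\rH^1(K_w,T_\Lambda^-)$ has $X$-torsion, so the local properties of $\bk_\fn$ pass to $c_\fn$:
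\begin{equation}\label{eq:cn}
f_\fq(c_\fn)=0\ \textrm{ for $\fq\in\fn$},\qquad\eta_w\loc_w(c_\fn)\in\rH^1(K_w,T_\Lambda^+)\ \textrm{ for $w\mid p$}.
\end{equation}
Thus the image of $c_\fn$ in $\sH_\fn(A)$, again denoted $c_\fn$, lies in $\Sel(\fn)$, and $\bar c_\fn\in\bSel(\fn)$.

\subsection{The anticyclotomic Main Conjecture}\label{ss:IMC}

\subsubsection{The $p$-adic $L$-function}

Put $\Lambda^{\rm ur}=\Z_p^{\rm ur}[[X]]$, where $\Z_p^{\rm ur}$ is the ring of Witt vectors of $\overline{\mathbb F}_p$. Let $\Lp\in\Lambda^{\rm ur}$ be the $p$-adic $L$-function attached to $E$, $K$ and $v$ in \cite{BDP} and \cite[\S3]{CH}. As in \cite{BCGS}, it is normalised so that its square interpolates central $L$-values. It is non-zero \cite[\S3]{CH}, as the Main Conjecture also implies, and we set
\[
\mu=\ord_X\Lp.
\]
The only further property we need is a weak form of the explicit reciprocity law \cite[Thm.~5.7]{CH}; see also \cite[\S4]{CGLS} for the present setting.

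\begin{thm}[Castella--Hsieh]\label{thm:ERL}
The class $\loc_v(\mathbf z)$ lies in $\rH^1(K_v,T_\Lambda^+)$, and there is a $\Lambda$-linear map
\[
\Log:\rH^1(K_v,T_\Lambda^+)\to\Lambda^{\rm ur}[1/p]\qquad\textrm{such that}\qquad\Log(\loc_v(\mathbf z))=\Lp.
\]
\end{thm}

Units of $\Lambda^{\rm ur}[1/p]$ have been absorbed into $\Log$. In this form the statement does not depend on $\pi$, or on the choice of $E$ in its isogeny class.

\subsubsection{The Greenberg Selmer group}

Let $\mathbf M=T\otimes_{\Z_p}\Lambda^\vee$, where $G_K$ acts on the Pontryagin dual $\Lambda^\vee$ through $\Psi^{-1}$. The finitely generated $\Lambda$-module $\XGr$ is the Pontryagin dual of
\[
\Sel_{\rm Gr}(\mathbf M)=\ker\Bigl\{\rH^1(G_{K,Np},\mathbf M)\to\rH^1(K_v,\mathbf M)\times\prod_{w\mid N}\rH^1(K_w,\mathbf M)\Bigr\}.
\]
Its counterpart over $A$ is $\Sel_{\rm Gr}(A)=\ker\bigl\{\loc_v:\sH_1(A)\to\rH^1(K_v,T_A)\bigr\}$.

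\begin{lemma}\label{lem:control}
We have $\dim\,(\XGr/X^j\XGr)[1/p]\leq\dim\Sel_{\rm Gr}(A)$.
\end{lemma}

\begin{proof}
The left side is the $\Z_p$-corank of $\Sel_{\rm Gr}(\mathbf M)[X^j]$. Put $W=\mathbf M[X^j]$. Since $\mathbf M$ is $X$-divisible, every class in $\Sel_{\rm Gr}(\mathbf M)[X^j]$ lifts to $\rH^1(G_{K,Np},W)$, and the restriction of the lift at $v$ lies in the subgroup $\rH^0(K_v,\mathbf M)/X^j$ of $\rH^1(K_v,W)$. This subgroup is finite, because $\rH^0(K_v,\mathbf M)$ is cofinitely generated over $\Lambda$ and its $X$-torsion $E(K_v)[p^\infty]$ is finite. So the left side is at most the corank of
\[
\ker\bigl\{\rH^1(G_{K,Np},W)\to\rH^1(K_v,W)\bigr\}.
\]
The $\Z_p$-dual of $\Lambda/X^j$ is free of rank one over $\Lambda/X^j$, and $\iota$ preserves $(X^j)$. Hence $W\simeq T_{\Lambda/X^j}\otimes\Q_p/\Z_p$ as $G_K$-modules, and the last corank equals $\dim\Sel_{\rm Gr}(A)$.
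\end{proof}

\subsubsection{The Main Conjecture}

\begin{conj}[Rational anticyclotomic Main Conjecture]\label{conj}
The module $\XGr$ is $\Lambda$-torsion, and ${\rm char}_\Lambda(\XGr)$ and $(\Lp)^2$ generate the same ideal of $\Lambda^{\rm ur}[1/p]$.
\end{conj}

\begin{thm}[\cite{CGS,BCS}]\label{thm:known}
Under \eqref{Heeg}, \eqref{disc} and \eqref{spl}, Conjecture~\ref{conj} holds in each of the two cases listed in Theorem~\ref{thmA}.
\end{thm}

The reducible case is proved in \cite{CGS} and the irreducible case in \cite{BCS}. This theorem is used only for the last sentence of Theorem~\ref{thmA}.

\begin{rmk}
Some references exchange $\Psi$ with $\Psi^{-1}$, or $v$ with $\bar v$ in the definition of $\XGr$. Each change amounts to applying $\iota$, and so has no effect on orders of vanishing at $X$.
\end{rmk}

\subsection{The Kolyvagin system bound}\label{ss:bound}

\subsubsection{Reciprocity}

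Fix a basis of $\Z_p(1)$. The Weil pairing gives a perfect $G_K$-equivariant pairing
\[
T_A\times T_A\to A(1),\qquad(t\otimes a,\,t'\otimes a')=\langle t,t'\rangle_{\rm Weil}\;a\,\iota(a'),
\]
where $G_K$ acts on $A(1)$ by the cyclotomic character alone. Cup product then gives $A$-valued pairings $\langle\,,\rangle_w$ on the groups $\rH^1(K_w,T_A)$. By local duality, the coefficient of $X^{j-1}$ in $\langle\,,\rangle_w$ is a perfect $\Q_p$-valued pairing.

For every prime $w$ we have $\rH^0(K_w,V)=0$, since $E(K_w)$ has finite torsion, and so $\rH^2(K_w,V)=0$ by duality. For $w\mid p$ the same holds for the mutually dual lines $T^\pm\otimes\Q_p$. The local Euler characteristic formula and d\'evissage now give
\begin{equation}\label{eq:dims}
\rH^1(K_w,T_A)=0\quad(w\nmid p),\qquad\dim\rH^1(K_w,T_A)=2j,\quad\dim\rH^1(K_w,T_A^+)=j\quad(w\mid p).
\end{equation}
The subspace $\rH^1(K_w,T_A^+)$ is isotropic, because $T^+$ is.

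\begin{lemma}\label{lem:rec}
There are units $u_\fq\in\Z_p^\times$ such that for all $b,c\in\sH_\fn(A)$,
\[
\sum_{w\mid p}\langle\loc_wb,\loc_wc\rangle_w+\sum_{\fq\in\fn}u_\fq\bigl((f_\fq b,s_\fq c)-(s_\fq b,f_\fq c)\bigr)=0.
\]
\end{lemma}

\begin{proof}
Let $\fq=(\ell_k)$, and let $\lambda_k$ be the prime of $K$ above $\ell_k$. The group $\rH^1(K_{\lambda_k},\Z/p^k\Z)$ is free of rank two over $\Z/p^k\Z$, with basis dual to $\phi=\phi_{\ell_k}^2$ and $\sigma=\sigma_{\ell_k}$. Its cup product is alternating, as $p$ is odd, and perfect, as $K_{\lambda_k}$ contains the $p^k$-th roots of unity. So there is $u_k\in\Z_p^\times$ such that, for trivial modules killed by $p^k$, the local pairing of two classes $x,y$ is
\[
u_k\bigl((x(\phi),y(\sigma))-(x(\sigma),y(\phi))\bigr).
\]
Let $u_\fq\in\Z_p^\times$ be the limit of the $u_k$ along $\mathcal U$.

We may assume $b,c\in\sH_\fn(\Lambda/X^j)$. Fix $a\geq1$, and represent their components at $\Lambda/(p^a,X^j)$ by sequences $(b_k)$ and $(c_k)$. The local invariants of $b_k\cup c_k$ sum to zero, and they vanish outside $Npn_k$, where both classes are unramified. For almost all $k$ this is the asserted identity modulo $p^a$, with additional terms $\langle\loc_wb,\loc_wc\rangle_w$ for $w\mid N$. Let $a\to\infty$ and invert $p$. The additional terms then vanish by \eqref{eq:dims}.
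\end{proof}

\subsubsection{The Chebotarev argument}

We use two classical facts, both valid with or without complex multiplication. The $G_\Q$-module $V$ is irreducible \cite[IV.2.1]{Ser}, and some element of $G_K$ acts on $T$ as a scalar $u\neq1$ \cite{Bog}.

\begin{lemma}\label{lem:cheb}
Let $b,b'\in\sH_\fn(\Q_p)$ be non-zero eigenvectors of $\tau$. Then there is an ultraprime $\fq$ prime to $\fn$ with $f_\fq(b)\neq0$ and $f_\fq(b')\neq0$.
\end{lemma}

\begin{proof}
After scaling, both classes lie in $\sH_\fn(\Z_p)$. Write $\tau b=\epsilon b$, and represent the component of $b$ at $\Z/p^a\Z$ by a sequence of cocycles $b_{a,k}:G_K\to T/p^aT$. Put $L=\bigcup_kL_k$ and $\mathcal G=\prod_kG_L$. For $g=(g_k)\in\mathcal G$, let $b(g)\in T$ be the element which, for each $a$, is congruent modulo $p^a$ to $b_{a,k}(g_k)$ for almost all $k$. This defines a homomorphism $\mathcal G\to T$ with
\[
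b(hgh^{-1})=h\,b(g)\quad(h\in G_K),\qquad b(\tau g\tau)=\epsilon\tau\,b(g).
\]

Suppose this homomorphism is zero. The $g_k$ can be chosen independently, so for each $a$ the cocycle $b_{a,k}$ vanishes on $G_L$ for almost all $k$. An element acting on $T$ as $u$ is central in $\Gal(L/K)\subset{\rm Aut}(T)\times\Gamma$, so $u-1$ kills $\rH^1(\Gal(L/K),T/p^aT)$. Hence $(u-1)b=0$, contrary to Lemma~\ref{lem:exact}.

The image of $\mathcal G$ is thus non-zero and $G_\Q$-stable, so it spans $V$. Both eigenspaces of $\tau$ on $V$ are non-zero, and therefore
\[
g\longmapsto b((\tau g)^2)=(1+\epsilon\tau)\,b(g)
\]
is a non-zero homomorphism on $\mathcal G$. The same holds for $b'$. No group is the union of two proper subgroups, so some $g$ lies in neither kernel.

For each $k$ take a finite Galois extension of $\Q$ containing $L_k$ through which $b_{a,k}$ and $b'_{a,k}$ factor for all $a\leq k$. By Chebotarev's theorem there are a prime $\ell_k\nmid NpD_Kn_k$ and a place above it with $\phi_{\ell_k}=\tau g_k$ on this extension. Then $\fq=(\ell_k)$ is an ultraprime with $f_\fq(b)=b((\tau g)^2)$ and $f_\fq(b')=b'((\tau g)^2)$.
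\end{proof}

\subsubsection{The descent}

\begin{lemma}\label{lem:step}
Suppose that $\bk_\fn\neq0$, and let $\fq$ be prime to $\fn$ with $f_\fq(\bar c_\fn)\neq0$. Then $\bk_{\fn\fq}\neq0$, the integer $e=d(\fn)-d(\fn\fq)$ is non-negative, and
\[
\dim\Sel(\fn)\leq\dim\Sel(\fn\fq)+2e.
\]
If $e=0$, then $f_\fq(\bSel(\fn))$ is a line and $s_\fq(\bar c_{\fn\fq})=\tau f_\fq(\bar c_\fn)$.
\end{lemma}

\begin{proof}
The element $x=\theta f_\fq(c_\fn)\in T_\Lambda$ is not divisible by $X$, and $s_\fq(\bk_{\fn\fq})=X^{d(\fn)}x$ by \eqref{eq:KS}. Hence $\bk_{\fn\fq}\neq0$, $e\geq0$, and
\begin{equation}\label{eq:e}
s_\fq(c_{\fn\fq})=X^ex.
\end{equation}
Let $S'$ be the kernel of $f_\fq$ on $\Sel(\fn)$. It lies in $\Sel(\fn\fq)$ and is killed by $s_\fq$, while $s_\fq(\Sel(\fn\fq))$ contains $AX^ex$. So
\[
\dim\Sel(\fn\fq)\geq\dim S'+j-e.
\]

Next apply Lemma~\ref{lem:rec} at level $\fn\fq$ to $b\in\Sel(\fn)$ and $c_{\fn\fq}$. The Selmer conditions kill the terms at $p$ and at $\fn$, and $s_\fq(b)=0$. What remains is
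\begin{equation}\label{eq:orth}
X^e\,(f_\fq(b),x)=0.
\end{equation}
The map $(\,\cdot\,,x):T_A\to A$ is onto, so \eqref{eq:orth} confines $f_\fq(b)$ to a subspace of dimension at most $j+e$. So
\[
\dim\Sel(\fn)\leq\dim S'+j+e,
\]
and the inequality follows.

If $e=0$, then \eqref{eq:orth} shows that $f_\fq(\bSel(\fn))$ is orthogonal to the non-zero image of $x$ in $V$. It contains $f_\fq(\bar c_\fn)$, so it is a line. The last identity is \eqref{eq:e} modulo $X$.
\end{proof}

\begin{thm}\label{thm:bound}
Let $t\geq0$ be such that $\bk_\fn\in X^t\sH_\fn(\Lambda)$ for every level $\fn$. Then, whenever $\bk_\fn\neq0$,
\[
\dim\Sel(\fn)\leq j+2(d(\fn)-t).
\]
\end{thm}

\begin{proof}
Suppose there are counterexamples, and call one \emph{minimal} if its $d(\fn)$ is least among them. Let $\fn$ be minimal, and let $\fq$ be prime to $\fn$ with $f_\fq(\bar c_\fn)\neq0$. By Lemma~\ref{lem:step}, $\fn\fq$ is again a counterexample and $d(\fn\fq)\leq d(\fn)$. So $e=0$, and
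\begin{equation}\label{eq:min}
\textrm{$\fn\fq$ is minimal,}\qquad\dim f_\fq(\bSel(\fn))=1,\qquad s_\fq(\bar c_{\fn\fq})=\tau f_\fq(\bar c_\fn).
\end{equation}

We first show that for minimal $\fn$, complex conjugation acts on $\bSel(\fn)$ by a single sign $\epsilon(\fn)$. If not, choose non-zero vectors $b$ and $b'$ in its two eigenspaces, one of them an eigencomponent of $\bar c_\fn$, and take $\fq$ as in Lemma~\ref{lem:cheb}. By \eqref{eq:signs}, $f_\fq(b)$ and $f_\fq(b')$ lie in opposite eigenspaces of $V$. Thus $f_\fq(\bar c_\fn)\neq0$ and $f_\fq(\bSel(\fn))=V$, contrary to \eqref{eq:min}.

Now fix a minimal $\fn$, and use Lemma~\ref{lem:cheb} to choose $\fq$ with $f_\fq(\bar c_\fn)\neq0$. By \eqref{eq:signs}, the last identity in \eqref{eq:min} gives
\[
\epsilon(\fn\fq)=-\epsilon(\fn).
\]
On the other hand $\dim\Sel(\fn)>j$, since $d(\fn)\geq t$. So the $A$-module $\Sel(\fn)$ is not cyclic, that is, $\dim\bSel(\fn)\geq2$. By \eqref{eq:min}, $f_\fq$ kills a non-zero element of $\bSel(\fn)$. That element also lies in $\bSel(\fn\fq)$, whence $\epsilon(\fn\fq)=\epsilon(\fn)$. This is a contradiction.
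\end{proof}

\section{Proofs of Theorem~\ref{thmA} and Theorem~\ref{thmB}}

\subsection{The bound at the trivial character}

By Theorem~\ref{thm:ERL} the class $\bk_1=\mathbf z$ is non-zero, so $d(1)$ and $c_1$ are defined. We repeat the count of Lemma~\ref{lem:step} with $p$ in place of $\fq$.

\begin{prop}\label{prop:p}
If $j>\mu$, then $\dim\Sel_{\rm Gr}(A)\leq\dim\Sel(1)-j+2(\mu-d(1))$.
\end{prop}

\begin{proof}
Put $e=\mu-d(1)$. By \eqref{eq:cn} the class $h=\eta_v\loc_v(c_1)$ lies in $\rH^1(K_v,T_\Lambda^+)$, and $X^{d(1)}\Log(h)=\eta_v\Lp$. So $\ord_X\Log(h)=e$, and $0\leq e<j$. It follows that $X^{j-e-1}h$ is non-zero in $(\rH^1(K_v,T_\Lambda^+)/X^j)[1/p]$. The long exact sequence for multiplication by $X^j$ embeds this module in $\rH^1(K_v,T_A^+)$, and so
\begin{equation}\label{eq:locv}
\dim\loc_v(Ac_1)\geq j-e.
\end{equation}
The space $S'=\Sel(1)\cap\Sel_{\rm Gr}(A)$ is the kernel of $\loc_v$ on $\Sel(1)$. Hence
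\[
\dim\Sel(1)\geq\dim S'+j-e.
\]

Conjugating \eqref{eq:locv} shows that $C=\loc_{\bar v}(A\,\tau c_1)$ is a subspace of $\rH^1(K_{\bar v},T_A^+)$ of dimension at least $j-e$. By \eqref{eq:dims} and local duality, its annihilator $C^\perp$ in $\rH^1(K_{\bar v},T_A)$ contains $\rH^1(K_{\bar v},T_A^+)$ with codimension at most $e$. Lemma~\ref{lem:rec} at level $1$ shows that $\loc_{\bar v}$ maps $\Sel_{\rm Gr}(A)$ into $C^\perp$, and $S'$ is the preimage of $\rH^1(K_{\bar v},T_A^+)$ under this map. Hence
\[
\dim\Sel_{\rm Gr}(A)\leq\dim S'+e.
\]
The two inequalities give the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $t$ be as in Theorem~\ref{thm:bound}. For every odd $j>\mu$, Lemma~\ref{lem:control}, Proposition~\ref{prop:p} and Theorem~\ref{thm:bound} at level $1$ give
\[
\dim\,(\XGr/X^j\XGr)[1/p]\leq2(d(1)-t)+2(\mu-d(1))=2\mu-2t.
\]
The right side does not depend on $j$. So the localisation of $\XGr$ at the prime $(X)$ has length at most $2\mu-2t$. In other words, $\XGr$ is torsion and $\ord_X\mathcal F\leq2\mu-2t$.

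We can always take $t=0$. If every $\kappa_n^{\rm Heeg}$ is zero, then every $\bk_\fn$ has zero image in $\sH_\fn(\Z_p)$ by Proposition~\ref{prop:derived}(a), and Lemma~\ref{lem:exact} allows us to take $t=1$.
\end{proof}

\subsection{Kolyvagin's conjecture}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Conjecture~\ref{conj} gives $\ord_X\mathcal F=2\ord_X\Lp$. By Theorem~\ref{thmB}, the classes $\kappa_n^{\rm Heeg}$ cannot all vanish. The two special cases follow from Theorem~\ref{thm:known}.
\end{proof}

\end{document}
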